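\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cP}{\mathcal P}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\begin{document}\allowdisplaybreaks
\begin{center}
{\LARGE\bf B\"acklund equivalence in classes of variable coefficient Korteweg--de Vries equations\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\vspace{4mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
We study B\"acklund transformations between variable coefficient Korteweg--de Vries equations and, more generally, between Burgers--Korteweg--de Vries equations of any order $r\geq3$. The transformations may have any differential order, involve any finite number of pseudopotentials and change both independent variables. We prove that near a generic point each of them is a fiber-preserving point transformation, unless both equations are point equivalent to the classical Korteweg--de Vries equation. Hence local B\"acklund equivalence in these classes coincides with local point equivalence. All differential substitutions within the classes turn out to be point transformations.
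}\vspace{4mm}\par}

\section{Introduction}

Which differential equations count as the same depends on which changes of variables are allowed. Point and contact transformations are the easiest to classify. Many useful links between nonlinear equations, however, are of another nature. Miura maps, reciprocal transformations and B\"acklund transformations involve derivatives or nonlocal variables, and they often join equations that no contact transformation relates. Once the equivalence groupoid of a class is known, one should therefore ask whether these wider transformations merge some of its orbits.

We answer this question for the class of variable coefficient Korteweg--de Vries (KdV) equations
\begin{equation}\label{L}
\mathcal L:\quad u_t+f(t,x)uu_x+g(t,x)u_{xxx}=0,\quad fg\neq0.
\end{equation}
Its fiber-preserving transformations were found by Gazeau and Winternitz~\cite{GW}. Vaneeva and Po\v sta~\cite{VP} showed that these exhaust the point and contact admissible transformations, and described the equivalence groupoid by means of six normalized subclasses. Opanasenko, Bihlo and Popovych~\cite{OBP} then computed the equivalence groupoid of general Burgers--KdV equations of arbitrary order; see also~\cite{Op} and, for recent work on related classes, \cite{VZMB,Vi}. These equations are the members with $B=0$ of the class
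\begin{equation}\label{K}
\mathcal K_r:\quad u_t=\sum_{j=0}^rA^j(t,x)u_j+C(t,x)uu_1+B(t,x)u^2+E(t,x),\quad A^rC\neq0,
\end{equation}
where $u_j=\partial^ju/\partial x^j$. All these classifications concern point or contact transformations.

Less is known about wider transformations. B\"acklund transformations were constructed for variable coefficient KdV equations whose coefficients obey integrability constraints~\cite{Br,YWLC}. Classifications usually start from an ansatz of low order~\cite{NC,So,Ko}. Differential substitutions between autonomous integrable equations are surveyed in~\cite{MS}. The closest results in generality are those of Igonin and Manno~\cite{Ig,IM}, who give necessary conditions for the existence of a B\"acklund transformation of any order in terms of certain Lie algebras attached to the two equations. We are not aware of a solution of the B\"acklund equivalence problem for the class~\eqref{L}.

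Our main result, Theorem~\ref{main}, extends the classifications of~\cite{VP,OBP} in the following ways.
\begin{itemize}
\item Contact transformations are replaced by arbitrary B\"acklund transformations with finitely many pseudopotentials. No ansatz is made.
\item The result holds for all the classes $\mathcal K_r$, $r\geq3$, with arbitrary smooth coefficients.
\item The exception is found exactly. Nonpoint transformations exist for equations point equivalent to the classical KdV equation and for no others.
\end{itemize}

Several of our tools are known. Intertwining of linearizations, canonical densities and residues come from the symmetry approach to integrability~\cite{MSS,MS}. Resonances were used as obstructions by Zakharov and Schulman~\cite{ZS}, and the polynomials $(\xi+\eta)^r-\xi^r-\eta^r$ play this role in~\cite{Be,SW}. Here these tools are applied to a single transformation between equations that are not assumed to have any symmetries or conservation laws.

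Section~2 fixes the terminology. In Section~3 the two equations are brought to common independent variables and a criterion for a transformation to be a point one is derived. Third-order equations are treated in Section~4, and equations of higher order in Section~5. Section~6 contains the main theorem and its consequences for the class~$\mathcal L$.

\section{Basic definitions}

We use the language of coverings~\cite{KV}. A \emph{covering} of an equation $\mathcal E$: $u_t=F(t,x,u_0,\dots,u_r)$ is an open set $\cY$ in the space with coordinates $t,x,u_0,u_1,\dots$ and $z=(z^1,\dots,z^N)$, $N\geq0$, equipped with commuting vector fields
\[
D=\partial_x+\sum_ju_{j+1}\partial_{u_j}+X\cdot\partial_z,\qquad
D_t=\partial_t+\sum_jD^j(F)\partial_{u_j}+T\cdot\partial_z .
\]
Every function on $\cY$, including the components of $X$ and $T$, is smooth and depends on finitely many coordinates. Its \emph{order} is the greatest $j$ such that it depends on $u_j$. Functions of $(t,x)$ alone are called \emph{basic}. As usual, coverings are assumed \emph{irreducible}: on any open subset, a function annihilated by $D$ and $D_t$ is locally constant. Thus constants such as the B\"acklund parameter are regarded as fixed.

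A \emph{B\"acklund transformation} from $\mathcal E$ to an evolution equation $\tilde{\mathcal E}$ is a covering of $\mathcal E$ together with functions $\tilde t,\tilde x,\tilde u$ on it that meet three requirements.
\begin{itemize}
\item $D_t\tilde t\,D\tilde x-D\tilde t\,D_t\tilde x\neq0$. Hence the total derivatives $\tilde D_t$ and $\tilde D$ with respect to $\tilde t$ and $\tilde x$ are defined as linear combinations of $D_t$ and $D$.
\item The function $\tilde u$ satisfies $\tilde{\mathcal E}$ with respect to these derivatives.
\item The functions $\tilde t$, $\tilde x$ and $\tilde u_j=\tilde D^j\tilde u$, $j\geq0$, are functionally independent.
\end{itemize}
The last requirement excludes formulas that produce only special solutions of $\tilde{\mathcal E}$. For $N=0$ we obtain \emph{differential substitutions}, which include contact transformations. We call a B\"acklund transformation a \emph{point} one if
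\begin{equation}\label{point}
\tilde t=\theta(t),\quad \tilde x=\chi(t,x),\quad \tilde u=\varphi^1(t,x)u+\varphi^0(t,x),\qquad \dot\theta\chi_x\varphi^1\neq0.
\end{equation}
Transformations~\eqref{point} preserve each class $\mathcal K_r$.

All considerations are local. We shrink $\cY$ finitely many times without further mention, so that the ranks involved are constant and each function under discussion vanishes identically or nowhere. This can be started inside any open set, so the conclusions hold near each point of an open dense subset.

We also use formal pseudodifferential operators $R=R_0D^m+R_1D^{m-1}+\cdots$ with coefficients in $C^\infty(\cY)$; see~\cite{Ol}. The formal adjoint is $R^\dagger$, and $\res R$ is the coefficient of $D^{-1}$. By Adler's theorem~\cite{Ad}, the residue of a commutator lies in the image of $D$.

\section{Reduction of admissible B\"acklund transformations}

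Fix a B\"acklund transformation from $\mathcal E\in\mathcal K_r$ to $\tilde{\mathcal E}\in\mathcal K_{\tilde r}$, where $r,\tilde r\geq3$. By transformations~\eqref{point} we make the leading coefficients of both equations equal to one.

\medskip\noindent{\bf Independent variables.}
First, $Dh=0$ implies $h=h(t)$. Indeed, all the functions $D_t^jh$ lie in $\ker D$, so their orders are bounded by that of $X$. Hence for some $n\geq0$ the functions $t,h,\dots,D_t^{n-1}h$ are independent and $D_t^nh$ is a function of them. If $n\geq1$, a first integral of this ordinary differential equation contradicts irreducibility. So $n=0$.

Write $\tilde D=\alpha D+\gamma D_t$. On functions of sufficiently high order, $\tilde D$ raises the order by $d=r$ if $\gamma\neq0$ and by $d=1$ if $\gamma=0$. The $\tilde u_j$ are independent, so their orders are unbounded and eventually grow in steps of $d$. For large $j$ the equation $\tilde{\mathcal E}$ then shows that $\tilde D_t$ raises the order of $\tilde u_j$ by $d\tilde r$. But $\tilde D_t$ raises high orders by at most $r$. Therefore $\gamma=0$, whence $D\tilde t=0$ and $\tilde t=\theta(t)$.

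Now $\tilde D_t-\dot\theta^{-1}D_t$ is a multiple of $D$. The same comparison gives $\tilde r=r$, and the coefficients of the highest derivative give $(D\tilde x)^r=\dot\theta$. So $D\tilde x$ and $\tilde x-xD\tilde x$ depend only on $t$. We may thus rewrite $\tilde{\mathcal E}$ in the variables $(t,x)$, and its leading coefficient remains one. Finally, in each equation we remove $A^{r-1}$ by scaling the dependent variable and then remove $A^1$ by shifting it. This proves the following assertion.

\begin{lemma}\label{lem1}
We have $\tilde r=r$. Up to transformations~\eqref{point} of the two equations, $\tilde t=t$, $\tilde x=x$, and $u$ and $v=\tilde u$ satisfy
\begin{equation}\label{nf}
\begin{split}
&u_t=F=u_r+\sum_{j=2}^{r-2}A^ju_j+rauu_1+bu^2+cu+e,\\
&v_t=G=v_r+\sum_{j=2}^{r-2}\tilde A^jv_j+r\tilde avv_1+\tilde bv^2+\tilde cv+\tilde e,
\end{split}
\end{equation}
where all coefficients are basic and $a\tilde a\neq0$.
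\end{lemma}

For large $j$ the functions $v_j=D^jv$ can replace the high derivatives of $u$ as coordinates. So $t,x,v_0,v_1,\dots$ extend to a coordinate system by finitely many functions, and $\cY$ is a covering of the second equation as well. The roles of $u$ and $v$ are therefore symmetric.

\medskip\noindent{\bf The intertwining operator.}
Define the \emph{linearization} of a function $h$ on $\cY$ by
\[
h_*=\sum_jh_{u_j}D^j+h_zz_*,\qquad z_*=(D-X_z)^{-1}\circ\sum_jX_{u_j}D^j .
\]
It obeys the chain rule, and
\begin{equation}\label{rules}
(Dh)_*=D\circ h_*,\qquad (D_th)_*=D_t(h_*)+h_*\circ F_*,
\end{equation}
where $D_t$ acts on operators coefficientwise. By the chain rule it suffices to check~\eqref{rules} on coordinates, and only the second identity for $h=z$ is not immediate. Its defect $\delta(h)$ obeys the chain rule, vanishes on $t,x,u_j$, and satisfies $\delta(Dh)=D\circ\delta(h)$. Hence $(D-X_z)\circ\delta(z)=0$, and $\delta(z)=0$.

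Put $P=v_*$. This operator is nonzero, because $D^jP=(v_j)_*$ and the orders of the $v_j$ are unbounded. Linearizing $D_tv=G$ gives
\begin{equation}\label{int}
D_t(P)=G_*P-PF_*.
\end{equation}
Here $G_*$ denotes the Fr\'echet derivative of $G$ with respect to $v$. Explicitly,
\[
F_*=D^r+\sum_{j=2}^{r-2}A^jD^j+rD\circ U+\beta u+c,\qquad U=au,\quad \beta=2b-ra_x,
\]
and $G_*$ has the same form with $V=\tilde av$ and $\tilde\beta=2\tilde b-r\tilde a_x$.

Write $P=p_0(D^k+p_1D^{k-1}+\cdots)$ with $k\in\mathbb Z$ and $p_0\neq0$, and set $w=p_{r-2}$. The coefficients of $D^{k+r-1},\dots,D^k$ in~\eqref{int} show in turn that $p_0=p_0(t)$, that $p_1,\dots,p_{r-3}$ are basic, and that
\begin{gather}
Dw=U-V+\sigma_0,\label{w}\\
rDp_{r-1}+\tbinom r2D^2w=r(k+1)DU-rDV+rp_1(U-V)+\beta u-\tilde\beta v+\sigma_1w+\sigma_2.\label{p}
\end{gather}
The functions $\sigma_i$ are basic, and $\sigma_0=\sigma_1=0$ if $r=3$.

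\medskip\noindent{\bf Relations with separated variables.}
Let $\cP$ and $\tP$ be the algebras of polynomials with basic coefficients in $u_0,u_1,\dots$ and in $v_0,v_1,\dots$, respectively. Suppose that $\cP\cap\tP$ contains a nonbasic function on some open set. We show that the transformation is then a point one on a smaller set.

Among all such functions on all open subsets of this set, choose $\phi$ with the least order $m$, and then with the least degree in $u_m$. We have $\phi_*=\Phi P$, where $\Phi$ is a differential operator with coefficients in $\tP$. The leading coefficients give $\phi_{u_m}\in\cP\cap\tP$. By minimality $\phi_{u_m}$ is basic, and we normalize it to one.

The next coefficients show that $\phi_{u_{m-j}}\in\cP\cap\tP$ for $1\leq j\leq r-3$; derivatives with a negative index are read as zero. These functions do not involve $u_m$, so they are basic. The following coefficient shows that $q=\phi_{u_{m-r+2}}$ belongs to $w+\tP$. By~\eqref{w},
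\[
U-Dq\in\cP\cap\tP .
\]
This function is not basic, since its variational derivative with respect to $u$ is $a\neq0$.

Assume $m\geq1$. If $r\geq4$, then $q$ does not involve $u_{m-1}$ or $u_m$. So $U-Dq$ has order less than $m$, which contradicts minimality. If $r=3$, then $U-Dq$ is affine in $u_m$ with coefficient $\gamma=-q_{u_{m-1}}$. As above, minimality shows that $\gamma$ is basic and nonzero, and that
\begin{equation}\label{gam}
U-Dq-\gamma\phi\quad\mbox{is basic}.
\end{equation}
Then $\gamma\phi=\gamma u_m-\frac12\gamma^2u_{m-1}^2+\cdots$, where the omitted terms are affine in $u_{m-1}$ and free of $u_m$. Consequently $\delta(\gamma\phi)/\delta u$ depends on $u_{2m-2}$, with coefficient $\pm\gamma^2$. This contradicts~\eqref{gam}, by which $\delta(\gamma\phi)/\delta u=a$.

So $m=0$ and $u\in\tP$. By symmetry $v\in\cP$. Then $P$ and $P^{-1}$ are both differential operators, so $P=p_0(t)$ and $v-p_0u$ is basic, as claimed.

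The same conclusion holds if $w=q+\tilde q$ for some $q\in\cP$ and $\tilde q\in\tP$, because $U-Dq$ is then again a nonbasic element of $\cP\cap\tP$. We call a transformation \emph{nonpoint} if it is a point one on no open subset. We have obtained the following criterion.

\begin{lemma}\label{lem2}
If the transformation is nonpoint, then on every open subset $\cP\cap\tP$ consists of basic functions and $w\notin\cP+\tP$.
\end{lemma}

\section{Classification for equations of third order}

In this section $r=3$ and the transformation is nonpoint. Thus $w=p_1$ and $Dw=U-V$. Put
\[
\cN=\tP+D\,C^\infty(\cY).
\]
This space is preserved by $D_t$ and by multiplication by functions of $t$. Its elements lying in $\cP$ are the densities of the first equation that can be rewritten as densities of the second. We write $\equiv$ for equality modulo $D\cP$; basic functions are $\equiv0$. We first derive a restriction on quadratic elements of $\cN$, and then produce enough such elements to determine the equation.

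\medskip\noindent{\bf A restriction on quadratic densities.}
There is a monic differential operator $M$ such that $h_*M$ is a differential operator for every function $h$. To construct it, let $Y=\sum X_{u_j}D^j$ and divide on the left:
\[
YD^j=(D-X_z)Y_j+y_j,
\]
where $Y_j$ is a column of differential operators and $y_j$ is a column of $N$ functions. For some $n\leq N$ we have $y_n=\sum_{j<n}y_j\mu_j$ with functions $\mu_j$. For $M=D^n-\sum_{j<n}D^j\circ\mu_j$ we obtain $z_*M=Y_n-\sum_{j<n}Y_j\circ\mu_j$, as required. In particular, $\tilde M=PM$ is a differential operator.

Let $\rho\in\cP\cap\cN$, say $\rho=\tilde\rho+Dh$ with $\tilde\rho\in\tP$. Set $\psi=\delta\rho/\delta u$ and $\tilde\psi=\delta\tilde\rho/\delta v$. We linearize $\rho=\tilde\rho+Dh$, multiply by $M$ on the right, take adjoints and apply the resulting differential operators to the function $1$. This gives
\[
M^\dagger\psi=\tilde M^\dagger\tilde\psi .
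\]
Let $S$ and $\tilde S$ be the Fr\'echet derivatives of $\psi$ in $u$ and of $\tilde\psi$ in $v$. Let $n_0$ bound the orders of the linearizations of the coefficients of $M^\dagger$ and $\tilde M^\dagger$. Linearizing once more and using $\tilde M^\dagger=M^\dagger P^\dagger$, we find that
\begin{equation}\label{S}
S-P^\dagger\tilde SP\quad\mbox{has order at most } n_0,\quad\mbox{where $n_0$ does not depend on $\rho$}.
\end{equation}
If $S$ has order at least $n_0+3$, the first three coefficients of $\hat S=(P^\dagger)^{-1}SP^{-1}$ therefore lie in $\tP$. By Lemma~\ref{lem2} the leading coefficient of $S$ is then basic.

For any operator $R=R_0D^m+R_1D^{m-1}+\cdots$, the first three coefficients of $PRP^{-1}$ are
\begin{equation}\label{conj}
R_0,\qquad R_1+kDR_0,\qquad R_2+kDR_1+\tbinom k2D^2R_0-wDR_0-mR_0Dw .
\end{equation}
Suppose that these lie in $\tP$ and that $R_0,R_1,R_2\in\cP$. Lemma~\ref{lem2} shows in turn that $R_0$ and $R_1$ are basic, that $DR_0=0$, and that $R_2-mR_0U$ is basic. In particular,
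\begin{equation}\label{low}
R_0,\ R_1\ \mbox{are basic},\qquad R_2\ \mbox{depends at most on } (t,x,u).
\end{equation}

Now let $\tau u^2+\sigma u\in\cN$ with basic $\tau$ and $\sigma$. Applying $D_t$ and integrating by parts, we obtain an element of $\cN$ of the form
\[
\rho=\lambda u_1^2+\mu u^3+\nu_2u^2+\nu_1u,\qquad \lambda=3\tau_x,\quad \mu=2b\tau-2(a\tau)_x,
\]
with basic $\nu_1,\nu_2$. We claim that $\kappa=a\lambda+\mu$ vanishes.

Suppose that $\kappa\neq0$, and put $\psi_j=\delta(D_t^j\rho)/\delta u$ and $S_j=(\psi_j)_*$. We have $\psi_{j+1}=D_t\psi_j+F_*^\dagger\psi_j$, and the highest derivatives in the two summands cancel. So $\psi_j$ has order at most $2j+2$.

Give $u_i$ the weight $i+2$ and basic functions the weight zero. Components of highest weight are computed by treating all basic coefficients as constants and replacing $F$ by $u_3+3auu_1$. In this computation, modulo total derivatives,
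\[
D_t(\lambda u_1^2+\mu u^3)=3\kappa u_1^3,\qquad D_t(u_j^3)=3u_{j+1}^3+\mbox{quartic terms}.
\]
Hence for $j\geq1$ the highest component of $D_t^j\rho$ reduces to $3^j\kappa u_j^3$ plus terms of degree at least four. It follows that $\psi_j$ contains the monomial $u_ju_{2j}$ with a nonzero coefficient. Thus $S_j$ has order between $2j$ and $2j+2$, and one of its first three coefficients depends on $u_j$.

Choose $j\geq1$ with $2j\geq n_0+3$, and put $l=2j+3$ and $R=S_j^{-1}S_l$. The leading coefficient of $S_j$ is basic, so the coefficients of $R$ lie in $\cP$. The first three coefficients of $PRP^{-1}=\hat S_j^{-1}\hat S_l$ lie in $\tP$, so \eqref{low} holds. Then the first three coefficients of $S_l=S_jR$ have order at most $2j+2<l$, although one of them depends on $u_l$. This contradiction proves that $\kappa=0$, which is the following statement.

\begin{lemma}\label{lem3}
If $\tau u^2+\sigma u\in\cN$ with basic $\tau$ and $\sigma$, then
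\begin{equation}\label{tau}
a\tau_x=2(a_x-b)\tau .
\end{equation}
\end{lemma}

Equation~\eqref{tau} serves as the classifying equation. We apply it in three steps.

\medskip\noindent{\bf I. The nonlinear terms.}
We have
\begin{equation}\label{three}
U\in\cN,\qquad \beta u\in\cN,\qquad xD_tU\in\cN .
\end{equation}
The first inclusion is~\eqref{w}. The second follows from~\eqref{p}, since $p_1(U-V)=\frac12D(w^2)$. For the third, take residues in $P^{-1}D_t(P)=P^{-1}G_*P-F_*$. Adler's theorem shows that $D_tw$ lies in the image of $D$. Hence so does $xD_tU-xD_tV=D(xD_tw)-D_tw$.

For basic $\sigma$, the quadratic part of both $\sigma F$ and $D_t(\sigma u)$ is $\equiv\big(b\sigma-\frac32(a\sigma)_x\big)u^2$. Apply Lemma~\ref{lem3} to $D_tU$, $xD_tU$ and $D_t(\beta u)$. It shows that~\eqref{tau} is satisfied by
\[
\tau_1=ab-3aa_x,\qquad \tau_2=x\tau_1-\tfrac32a^2,\qquad \tau_3=b\beta-\tfrac32(a\beta)_x .
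\]
The equations for $\tau_1$ and $\tau_2$ together give $\tau_1=3ab$. Thus $b=-\frac32a_x$ and $\beta=-6a_x$, and~\eqref{tau} becomes $a\tau_x=5a_x\tau$. For $\tau_1=-\frac92aa_x$ this means $aa_{xx}=4a_x^2$. Then $\tau_3=18a_x^2+9aa_{xx}=54a_x^2$, and the equation for $\tau_3$ reads $8a_x^3=5a_x^3$. Therefore $a_x=b=0$.

By symmetry $\tilde a_x=\tilde b=0$. Scaling $u$ and $v$ by functions of $t$, we set $a=\tilde a=1$. Lemma~\ref{lem3} now says that $\tau u^2+\sigma u\in\cN$ implies $\tau_x=0$. Applied to $D_t(\sigma u)$, it shows that $\sigma u\in\cN$ implies $\sigma_{xx}=0$.

\medskip\noindent{\bf II. The linear and free terms.}
Since $D_tu\equiv cu$ lies in $\cN$, we get $c_{xx}=0$. By~\eqref{three}, the density $\rho=-\frac32u^2+xcu\equiv xD_tu$ lies in $\cN$. The coefficient of $u^2$ in $D_t\rho$, after integration by parts, is $-3c-\frac32(xc)_x$. Its $x$-derivative is $-6c_x$, so $c=c(t)$. Then
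\[
D_t\rho-3c\rho\equiv\big((\dot c-2c^2)x-3e\big)u,
\]
whence $e_{xx}=0$. By symmetry $\tilde c_x=\tilde e_{xx}=0$.

Consider the change of variables
\[
\bar t=\int\!\alpha^3\,{\rm d}t,\quad \bar x=\alpha x+\gamma,\quad
u=\alpha^2\bar u+\ell,\quad v=\alpha^2\bar v+\ell,\qquad \ell=\frac{\dot\alpha x+\dot\gamma}{3\alpha},
\]
where $\alpha\neq0$ and $\gamma$ are functions of $t$. It preserves the form reached so far for both equations, and
\[
\alpha^4\bar c=\alpha c-\dot\alpha,\qquad \alpha^5\bar e=e+c\ell+3\ell\ell_x-\ell_t .
\]
Choose $\alpha$ with $\dot\alpha=c\alpha$. Then choose $\gamma$ so that $\bar e$ vanishes at $\bar x=0$, which is a linear second-order ordinary differential equation. Omitting bars, we arrive at
\begin{equation}\label{last}
u_t=u_3+3uu_1+\varepsilon(t)x,\qquad v_t=v_3+3vv_1+\omega,\quad \omega=\tilde c(t)v+\tilde e(t,x).
\end{equation}
All the preceding statements apply to this pair, and $Dw=u-v$.

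\medskip\noindent{\bf III. The function $\varepsilon$.}
The recursion operator $\cR=D^2+2u+u_1D^{-1}$ of the KdV equation satisfies $D_t(\cR)=[F_*,\cR]$ when $\varepsilon=0$~\cite{Ol}. Let $\tilde\cR$ be the same operator written in $v$. For the equations~\eqref{last} we get
\[
D_t(\cR)-[F_*,\cR]=2\varepsilon x+\varepsilon D^{-1},\qquad
D_t(\tilde\cR)-[G_*,\tilde\cR]=2\omega+(D\omega)D^{-1}.
\]
By~\eqref{conj}, the operator $Q=P\cR P^{-1}-\tilde\cR$ has the form $q_1D^{-1}+q_2D^{-2}+\cdots$. Equations~\eqref{int} and~\eqref{conj} give
\[
D_t(Q)-[G_*,Q]=2\varepsilon x-2\omega+\big((2k+1)\varepsilon-D\omega\big)D^{-1}-2\varepsilon wD^{-2}+\cdots .
\]
The coefficients of $D^1$, $D^0$, $D^{-1}$ and $D^{-2}$ yield
\begin{gather*}
Dq_1=0,\qquad 3Dq_2=2\omega-2\varepsilon x,\\
3Dq_3+3D^2q_2+3q_1v_1=\dot q_1+D\omega-(2k+1)\varepsilon,\\
3Dq_4+3D^2q_3+D^3q_2+3vDq_2+6v_1q_2=D_tq_2+2\varepsilon w .
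\end{gather*}
In particular, $Dq_2$ and $Dq_3$ lie in $\tP$.

Integration by parts shows that $\sigma h\in\cN$ whenever $\sigma$ is basic and $Dh\in\tP$. This gives $xD_tq_2\in\cN$. It also gives $q_2v\in\cN$: if $\tilde c=0$ then $q_2$ is basic, and if $\tilde c\neq0$ then $v$ differs from $3Dq_2/(2\tilde c)$ by a basic function. Hence $xq_2v_1=D(xq_2v)-q_2v-xvDq_2$ lies in $\cN$ too. Modulo $\cN$ we therefore have
\begin{equation}\label{q4}
q_4=-xDq_4=-\tfrac23\varepsilon xw=\tfrac13\varepsilon x^2Dw=\tfrac13\varepsilon x^2u .
\end{equation}

For a real parameter $s$, the differential part of $(\tilde\cR+sQ)^{3/2}$ is $D^3+3D\circ v+\frac32sq_1$. By Adler's theorem, modulo the image of $D$,
\[
\frac{\rm d}{{\rm d}s}\res(\tilde\cR+sQ)^{5/2}=\tfrac52\res\big(Q(\tilde\cR+sQ)^{3/2}\big)=\tfrac52\big(q_4+3q_2v+\tfrac32sq_1^2\big),
\]
and $\res(\tilde\cR+Q)^{5/2}=\res\cR^{5/2}$. Integrating this polynomial identity over $0\leq s\leq1$ and using~\eqref{q4}, we obtain $\res\cR^{5/2}-\frac56\varepsilon x^2u\in\cN$.

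The residue $\res\cR^{5/2}$ is a conserved density of the KdV equation of weight six, and its coefficient of $u^3$ is $8\binom{5/2}3=\frac52$. Hence it is $\equiv\frac52(u^3-u_1^2)$, and
\[
\rho=u^3-u_1^2-\tfrac13\varepsilon x^2u\in\cN .
\]
Finally, $D_t(u^3-u_1^2)\equiv3\varepsilon xu^2$, and the quadratic part of $D_t(-\frac13\varepsilon x^2u)$ is $\equiv\varepsilon xu^2$. So $D_t\rho\equiv4\varepsilon xu^2+\sigma u$ with basic $\sigma$, and Lemma~\ref{lem3} gives $\varepsilon=0$. Exchanging the two equations, we get the following result.

\begin{theorem}\label{th3}
If two equations from $\mathcal K_3$ are related by a nonpoint B\"acklund transformation, then each of them is locally reduced to $u_t=u_{xxx}+3uu_x$ by a transformation~\eqref{point}.
\end{theorem}

\section{Classification for equations of higher order}

Let $r\geq4$, and suppose that the transformation is nonpoint. Scaling $v$ by a function of $t$, we set $p_0=1$. We obtain a contradiction by linearizing~\eqref{int} once more.

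\medskip\noindent{\bf The second linearization.}
The symbol $R(\xi)$ of an operator $R$ is obtained by writing its coefficients on the left and replacing $D$ by $\xi$. For a function $h$ with $h_*(\xi)=\sum h_j\xi^j$, put
\[
h_{**}=\sum_j(h_j)_*(\eta)\,\xi^j\in C^\infty(\cY)((\eta^{-1}))((\xi^{-1})).
\]
Let $\zeta=\xi+\eta$, with $\zeta^{-1}$ expanded in powers of $\eta/\xi$. Denote by $\mathcal A$ the subring of those series whose total degree is bounded above and whose homogeneous components belong to $C^\infty(\cY)[\xi^{\pm1},\eta^{\pm1},\zeta^{-1}]$.

Every $h_{**}$ lies in $\mathcal A$. Indeed, let $y^i$ run through the coordinates $u_j$ and $z$. The chain rule gives
\[
h_{**}=\Gamma(h)+h_zz_{**},\qquad \Gamma(h)=\sum_{i,j}h_{y^iy^j}\,y^i_*(\xi)\,y^j_*(\eta)\in\mathcal A .
\]
By~\eqref{rules}, $(Dh)_{**}=(\zeta+D)h_{**}$. Hence $(\zeta+D-X_z)z_{**}=\Gamma(X)$. The operator on the left is injective, as the highest power of $\xi$ shows. So $z_{**}=\sum_{n\geq0}\zeta^{-n-1}(X_z-D)^n\Gamma(X)$ has its entries in $\mathcal A$.

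Consequently, each homogeneous component of $H=v_{**}$ can be evaluated at any complex point with $\xi\eta\zeta\neq0$. We write~\eqref{int} in symbols and linearize its coefficients by~\eqref{rules}:
\begin{equation}\label{H}
\begin{split}
&G_*(\zeta+D)H-H(\xi+D,\eta)F_*(\xi)-H(\xi,\eta+D)F_*(\eta)-D_tH\\
&\qquad=P(\zeta+D)(ra\zeta+2b)-\big(r\tilde a(\zeta+D)+2\tilde b\big)\big(P(\xi)P(\eta)\big).
\end{split}
\end{equation}
Here shifted arguments are expanded in powers of $D$, which acts on the factor to the right. Put
\[
\Delta_n=\zeta^n-\xi^n-\eta^n,\qquad n\in\mathbb Z .
\]
The left-hand side of~\eqref{H} is $\Delta_rH+r\zeta^{r-1}DH$ plus terms that raise the degree by at most $r-2$. Terms with nonbasic coefficients raise it by at most one.

We call a complex zero of $\Delta_r$ with $\xi\eta\zeta\neq0$ a \emph{resonance}. The cases below show that resonances exist for every $r\geq4$. The highest component of the right-hand side of~\eqref{H} is $\Delta_r$ times a component of $H$, so it vanishes at resonances. For $k>0$ this component is $-r\tilde a\zeta\xi^k\eta^k$, and for $k<0$ it is $ra\zeta^{k+1}$. Hence $k=0$. The component of degree one is then $r(a-\tilde a)\zeta$, so $\tilde a=a$.

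It follows that $H=\sum_{j\geq1}H_j$, where $H_j$ has degree $1-r-j$. The components of~\eqref{H} of degree $1-j$ show successively that $H_1,\dots,H_{r-3}$ have basic coefficients. For $j=r-2$ and $j=r-1$ they give
\begin{gather}
\Delta_rH_{r-2}=ra\zeta\Delta_{2-r}\,w+\Theta_0,\label{H1}\\
\Delta_rH_{r-1}+r\zeta^{r-1}DH_{r-2}=ra\zeta\Delta_{1-r}\,p_{r-1}-ra(\xi^{2-r}+\eta^{2-r})Dw+\Theta_1w+\Theta_2,\label{H2}
\end{gather}
where the $\Theta_i\in\mathcal A$ are homogeneous with basic coefficients. If $\Delta_{2-r}\neq0$ at some resonance, then~\eqref{H1} makes $w$ basic, contrary to Lemma~\ref{lem2}. This settles all orders except seven, as we now check.

\medskip\noindent{\bf I.} $r$ is even. Put $\xi=s$ and $\eta=1-s$. Then $\Delta_r=rs+\dots-2s^r$ has simple roots at $0$ and $1$. Its other $r-2$ roots are resonances, and their product is $\pm r/2$. Every zero of $\Delta_{2-r}$ is a root of
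\[
s^{r-2}(1-s)^{r-2}-s^{r-2}-(1-s)^{r-2}.
\]
This integer polynomial is monic with constant term $-1$, so its roots are algebraic units. Since $r/2$ is not a unit, $\Delta_{2-r}\neq0$ at some resonance.

\medskip\noindent{\bf II.} $r\geq9$ is odd. Put $\xi=\bar\eta=e^{i(\pi/2-\epsilon)}$ with $\frac{5\pi}{6r}\leq\epsilon\leq\frac{7\pi}{6r}$. Then $0<\zeta=2\sin\epsilon<7\pi/27<0.82$. The function $\Delta_r=\zeta^r\pm2\sin r\epsilon$ has opposite signs at the ends of this interval, so the interval contains a resonance. There $\Delta_{2-r}\geq0.82^{-7}-2>0$.

\medskip\noindent{\bf III.} $r=5$. The point $\xi=\bar\eta=e^{i\pi/3}$, where $\zeta=1$, is a resonance, and $\Delta_{-3}=3$ there.

\medskip\noindent{\bf IV.} $r=7$. Put $\xi=s$ and $\eta=1-s$. At $s=e^{i\pi/3}$ both $\Delta_7$ and $\Delta_{-5}$ have double zeros, with second derivatives $-42$ and $-30$. Moreover, $\Delta_{-6}=-1$ and $\xi^{-5}+\eta^{-5}=1$ there. Differentiating~\eqref{H1} twice in $s$, we see that the value of $H_5$ at this point is $5aw$ plus a basic function. Then~\eqref{H2} shows that $p_6+6Dw$ is a linear combination of $w$ and $1$ with basic coefficients.

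We now compute modulo linear combinations of $1,u,v,w$ with basic coefficients. By~\eqref{w} these include $Dw$. The relation just found gives $Dp_6=-6D^2w$, while~\eqref{p} gives $Dp_6=-2D^2w$. Hence $D^2w$, and with it $a(u_1-v_1)$, is such a combination. If $w$ occurs in it, then $w\in\cP+\tP$. If not, $\cP\cap\tP$ contains a nonbasic function. Both possibilities contradict Lemma~\ref{lem2}.

\medskip
Every case has led to a contradiction, so the next assertion holds.

\begin{theorem}\label{th4}
For $r\geq4$ there are no nonpoint B\"acklund transformations between equations from the class~$\mathcal K_r$.
\end{theorem}

\section{B\"acklund equivalence and point equivalence}

The exception in Theorem~\ref{th3} does occur. For $u_t=u_3+3uu_1$, the formulas
\[
Dz=z^2+\tfrac12u,\qquad D_tz=D\big(uz+\tfrac12u_1\big),\qquad v=-u-4z^2
\]
define the classical nonpoint transformation of Wahlquist and Estabrook~\cite{WE}, with zero parameter. Note also that the point symmetry group of the KdV equation is transitive on the space of $(t,x,u)$. So any two equations that are locally point equivalent to it are locally point equivalent to each other. Together with Lemma~\ref{lem1} and Theorems~\ref{th3} and~\ref{th4}, this proves our main result.

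\begin{theorem}\label{main}
Let $\cY$ be a B\"acklund transformation from $\mathcal E\in\mathcal K_r$ to $\tilde{\mathcal E}\in\mathcal K_{\tilde r}$, where $r,\tilde r\geq3$. Then $r=\tilde r$, and near each point of an open dense subset of $\cY$ at least one of the following holds:
\begin{itemize}
\item[\rm(i)] the transformation is a point transformation of the form~\eqref{point};
\item[\rm(ii)] $r=3$, and both equations are reduced to the classical KdV equation by transformations of the form~\eqref{point}.
\end{itemize}
Any two equations as in {\rm(ii)} are locally related by a nonpoint B\"acklund transformation. In all cases, two equations from these classes are locally B\"acklund equivalent if and only if they are locally point equivalent.
\end{theorem}

An equation~\eqref{L} is point equivalent to the KdV equation exactly when
\begin{equation}\label{crit}
f_x=g_x=0,\qquad (g/f)_t/f={\rm const},
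\end{equation}
and these are also the conditions of the Painlev\'e test; see~\cite{Jo,Hl,VP}. This gives the following description for the class~$\mathcal L$.

\begin{corollary}
An equation~\eqref{L} admits a nonpoint B\"acklund transformation to some equation of the class~$\mathcal L$, possibly itself, if and only if~\eqref{crit} holds on some open set. For any other equation~\eqref{L}, each B\"acklund transformation to a member of $\mathcal L$ is, near a generic point, an element of the point equivalence groupoid of $\mathcal L$.
\end{corollary}

For differential substitutions the exception disappears. Let $N=0$ and $r=3$, and let $v$ in~\eqref{nf} have order $m$. Then $\phi=v/p_0$ satisfies $\phi_{u_m}=1$, and $q=\phi_{u_{m-1}}$ equals $w$. By~\eqref{w}, relation~\eqref{gam} holds with $\gamma=\tilde ap_0\neq0$. For $m\geq1$ the coefficient of $u_m$ in it gives $\gamma=-q_{u_{m-1}}$. The argument following~\eqref{gam} does not use polynomiality, so it again excludes $m\geq1$.

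\begin{corollary}
Near a generic point, every differential substitution between equations from the classes $\mathcal K_r$, $r\geq3$, is a point transformation~\eqref{point}.
\end{corollary}

As an illustration, the following equations have only point auto-B\"acklund transformations. The Kuramoto--Sivashinsky and Kawahara equations are covered by Theorem~\ref{th4}. The KdV--Burgers equation $u_t=u_3+\nu u_2+3uu_1$, $\nu\neq0$, has $a=e^{-\nu x/3}$ in the gauge~\eqref{nf}, which is excluded by step~I of Section~4. The spherical KdV equation is equivalent to~\eqref{L} with $f=1/t$ and $g=1$, which violates~\eqref{crit}.

\section{Conclusion}

We have solved the local B\"acklund equivalence problem for the class~\eqref{L} and for the classes~\eqref{K} with $r\geq3$. Their members are of two kinds:
\begin{itemize}
\item equations point equivalent to the KdV equation, which have nonpoint B\"acklund transformations, but within these classes only to one another;
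\item all other equations, for which every admissible B\"acklund transformation is a fiber-preserving point transformation.
\end{itemize}
Thus B\"acklund transformations merge no orbits of the local equivalence groupoids studied in~\cite{GW,VP,OBP}. In the class~$\mathcal L$, the existence of a single nonpoint B\"acklund transformation is equivalent to the Painlev\'e conditions~\eqref{crit}. Our results are local and concern finite-dimensional coverings. We have not listed the nonpoint transformations of the KdV equation itself, and we have not considered the order $r=2$.

\end{document}
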